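\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sn}{sn}
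\DeclareMathOperator{\trace}{trace}

\title{Volume comparison and precompactness\\ in negative effective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study $n$-dimensional weighted Riemannian and reversible Finsler manifolds with
$\Ric_N \ge K$, making no assumption on the weight function.
We prove that the measured form of Gromov's precompactness theorem holds
if and only if $N \le 0$ or $N \ge n$, and that the limit measures are at most $n$-dimensional.
For all $N \le 1$, we show a Bishop--Gromov inequality for pairs of points
with the exponent and the constant of $\R^n$.
In the Riemannian case we also obtain a sharp Bishop inequality for arbitrary weights,
with the round sphere as the only extremal space.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be an $n$-dimensional Riemannian manifold with a measure $\omega=e^{-\psi}\vol_g$.
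When $N \in [n,\infty)$, a lower bound of the {\it weighted Ricci curvature} $\Ric_N$
has two kinds of consequences.
It gives functional and isoperimetric inequalities.
It also gives the Bishop--Gromov volume comparison, and hence Gromov's {\it precompactness theorem},
on which the study of limit spaces rests (\cite{Gr}, \cite{St}, \cite{LV}).

Ohta and Takatsu~\cite{OT} found that the displacement convexity of the $m$-relative entropy,
$m \ge (n-1)/n$, is governed by $\Ric_N$ with $N=1/(1-m)$.
The porous medium range $m>1$ led them to {\it negative} $N$, which they proposed for further study.
The condition $\Ric_N \ge K$ is then weaker even than $\Ric_{\infty} \ge K$.
Consequences of the first kind have since been developed extensively
(\cite{Oh2}, \cite{KM}, \cite{Mi}), and the condition is known to pass to limits
under suitable hypotheses (\cite{MRS}).
The existence of limits is a different matter.
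The measure $\omega$ need not be doubling, and a hyperbolic space of arbitrarily negative curvature
satisfies $\Ric_{\infty} \ge 1$ for a suitable weight, which rules out
Gromov--Hausdorff precompactness.

In this article, we show that volume comparison and precompactness survive
in the measure theoretic sense, with no hypothesis on $\psi$,
and that the topological dimension $n$ takes over the role of $N$.
Denote by $\cM(n,K,N)$ the class of complete $n$-dimensional weighted manifolds
with $\Ric_N \ge K$ and $\omega(M)=1$.
Our first main theorem states that, for $K>0$,
\[ \cM(n,K,N) \text{ is precompact in the box topology}
 \quad \Longleftrightarrow \quad N \le 0 \ \text{ or }\ N \ge n \]
(Theorem~\ref{th:main}).
In terms of $m$, this is exactly the range $(n-1)/n \le m \le \infty$ of displacement convexity.
For $K \le 0$ we need, as usual, a control of the size of the spaces.
Every limit measure is carried by a set of $\sigma$-finite $n$-dimensional Hausdorff measure
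(Theorem~\ref{th:cpt}).

Our second group of results extends the classical volume comparison theorems,
with their sharp constants, to all $N \le 1$.
If $\Ric_N \ge 0$, then
\[ \int_M \omega\big( B(x,jr) \big) \,d\omega(x) \le j^n \int_M \omega\big( B(x,r) \big) \,d\omega(x),
 \qquad j \in \N,\ r>0 \]
(Theorem~\ref{th:BG}).
If $\Ric_N \ge n-1$, then
\[ \bigg( \int_M e^{-q\psi} \,d\!\vol_g \bigg)^2 \le \vol(\Sph^n) \int_M e^{-2q\psi} \,d\!\vol_g,
 \qquad q=\frac{n+1}{n-1}, \]
and finite equality occurs only for the unit sphere with a constant weight (Theorem~\ref{th:Bishop}).
All the proofs rely on the density of $\omega \otimes \omega$ with respect to the Liouville measure.
The basic observation is that its $(n-1)$-th root is subadditive along geodesics when $K=0$.
As no heat flow is involved, everything except the last inequality extends to
reversible Finsler manifolds, with no uniform convexity or smoothness of the norms.

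The closest earlier work is the following.
The volume comparison theorems in \cite{WW}, \cite{WY}, \cite{KL} and \cite{LMO}
for $N=\infty$ or $N \le 1$ involve bounds or values of $\psi$,
or replace the distance by a reparametrized one.
This reparametrization, due to Wylie~\cite{Wy} and Wylie--Yeroshkin~\cite{WY}, is our starting point.
For $N=\infty$, a closed weighted Riemannian manifold generates a super Ricci flow, and
precompactness can be deduced from Bamler's theory~\cite{Ba}, which also uses a two-point estimate
depending on $n$.
We do not claim that case as new.
Bamler's argument needs the gradient estimate for the heat flow,
which is equivalent to a lower bound of $\Ric_{\infty}$ and is not available for $N \le 0$.
Theorem~\ref{th:Bishop} follows from an estimate involving $\det\Ric_1$.
In the unweighted case a determinant bound of this kind is due to Kwong~\cite{Kw},
and the monotonicity of Jacobi fields used in our proof is that of Brown and Freedman~\cite{BF}.

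Section~\ref{sc:pre} fixes notation, and Section~\ref{sc:sub} contains the subadditivity.
We deduce the Bishop--Gromov inequality in Section~\ref{sc:BG}.
Section~\ref{sc:ball}, where the threshold $N=0$ appears, gives a lower bound for the measures of
balls around most points.
Precompactness and the counterexamples are in Section~\ref{sc:cpt},
the Bishop inequality is in Section~\ref{sc:Bishop},
and Section~\ref{sc:Fins} deals with Finsler manifolds.

\section{Preliminaries}\label{sc:pre}

Until Section~\ref{sc:Fins}, $(M,g)$ is a complete, connected Riemannian manifold
without boundary, of dimension $n \ge 2$, and $\omega=e^{-\psi}\vol_g$ with $\psi \in C^{\infty}(M)$.
We write $B(x,r)$ and $\overline{B}(x,r)$ for open and closed balls, and put
\[ p:=n-1. \]

\subsection{Weighted Ricci curvature}

For $N \in \R \setminus \{n\}$, define
\[ \Ric_N:=\Ric+\Hess\psi+\frac{d\psi \otimes d\psi}{n-N}. \]
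The cases $N=\infty$ and $N=n$ are the limits as $N \to \infty$ and $N \downarrow n$.
Observe that
\begin{equation}\label{eq:mono}
\Ric_{N_1} \le \Ric_{\infty} \le \Ric_{N_2} \le \Ric_{N_3}
 \qquad \text{for}\ N_2 \le N_3<n \le N_1.
\end{equation}
For $N<1$, we shall use the one-dimensional model densities (see \cite{Mi})
\[ h_{K,N}(t):= \begin{cases}
 \cosh^{N-1}\big( t\sqrt{K/(1-N)} \big) & \text{if}\ K \ge 0, \\
 \cos^{N-1}\big( t\sqrt{-K/(1-N)} \big) & \text{if}\ K<0,
 \end{cases} \qquad |t|<\frac{D_{K,N}}{2}. \]
Here $D_{K,N}:=\pi\sqrt{(N-1)/K}$ if $K<0$ and $N<1$,
while $D_{K,N}:=\infty$ if $K \ge 0$ or $N \ge n$.
We also set $h_{0,1} \equiv 1$.

\subsection{The two-point Jacobian}\label{ssc:Jac}

We refer to \cite{Ch} for the facts in this subsection.
Let $\lambda$ be the Liouville measure on the unit tangent bundle $SM$,
which is invariant under the geodesic flow.
For $v \in SM$, let $\gamma_v$ be the geodesic with $\dot\gamma_v(0)=v$ and
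$\cut(v) \in (0,\infty]$ its cut time, a continuous function of $v$.
Elements of
\[ \cD:=\{ (v,\ell) \,|\, v \in SM,\ 0<\ell<\cut(v) \} \]
will be called {\it segments}.
Subsegments and reversals of segments are again segments.
The map $(v,\ell) \mapsto (\gamma_v(0),\gamma_v(\ell))$ identifies $\cD$
with an open subset of $M \times M$ of full measure.

In a parallel orthonormal frame of $\dot\gamma_v^{\perp}$, let $A(a,t)$ be the $p \times p$
matrix solution to the Jacobi equation $\partial_t^2 A+RA=0$ with $A(a,a)=0$ and $\partial_t A(a,a)=I$.

\begin{definition}[Two-point Jacobian]
For $(v,\ell) \in \cD$ and $0 \le a<b \le \ell$, we set
\[ \Theta_v(a,b):=e^{-\psi(\gamma_v(a))-\psi(\gamma_v(b))} \det A(a,b),
 \qquad Z(a,b):=\Theta_v(a,b)^{1/p}. \]
\end{definition}

Since $A(b,a)=-A(a,b)^T$, these positive numbers do not change when the segment is reversed.
Polar coordinates give
\begin{equation}\label{eq:polar}
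d(\omega \otimes \omega)=\Theta_v(0,\ell) \,d\ell \,d\lambda(v) \qquad \text{on}\ \cD.
\end{equation}

\subsection{The box topology}

A sequence of complete separable metric spaces with probability measures converges in
Gromov's {\it box topology} if and only if the spaces and the limit embed isometrically into a common
complete separable metric space, in which the measures converge weakly
(\cite{Gr}, \cite[Lemma~5.8]{GPW}, \cite{Lo}).
It is also called the measured Gromov, or Gromov--Prokhorov, topology.

\begin{proposition}[{\cite[Proposition~7.1]{GPW}}]\label{pr:GPW}
A family $\cF$ of such spaces is precompact if and only if, for every $\ve>0$,
there are $D,\eta>0$ such that all $(X,d,\mu) \in \cF$ satisfy
\[ (\mu \otimes \mu)(\{ d \ge D \}) \le \ve, \qquad
 \mu\big( \{ x \,|\, \mu(B(x,\ve)) \le \eta \} \big) \le \ve. \]
\end{proposition}

\section{Subadditivity along geodesics}\label{sc:sub}

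Fix a segment $(v,\ell)$ and put
\[ \varphi(t):=\frac{\psi(\gamma_v(t))}{p}, \qquad s(a,b):=\int_a^b e^{-2\varphi} \,dt. \]
For fixed $a$, the symmetric matrix $U=(\partial_t A)A^{-1}$ solves $U'+U^2+R=0$, and
$\xi(t):=\partial_t \log Z(a,t)$ satisfies $\trace U=p(\xi+\varphi')$.
Taking the trace and using $\trace(U^2) \ge (\trace U)^2/p$, we find for $N \le 1$ that
\begin{equation}\label{eq:Ricc}
\xi'+\xi^2+2\varphi'\xi+\beta(\varphi')^2+\frac{\Ric_N(\dot\gamma_v)}{p} \le 0,
 \qquad \beta:=\frac{1-N}{n-N}.
\end{equation}
The next proposition applies this at both ends of the segment.
For $K=0$, the concavity in its proof is that of \cite{Wy}, \cite{WY}.

\begin{proposition}\label{pr:sub}
Assume $\Ric_N \ge K$, where $N<1$ or $(K,N)=(0,1)$.
Take $t_0$ such that $\theta(t):=h_{K,N}(t-t_0)^{1/p}$ is defined on $[0,\ell]$, and put
\[ Y(a,b):=\frac{Z(a,b)}{\theta(a)\theta(b)}, \qquad
 s_{\theta}(a,b):=\int_a^b \theta^{-2}e^{-2\varphi} \,dt. \]
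Then we have
\begin{equation}\label{eq:incl}
\frac{Y(a',b')}{s_{\theta}(a',b')} \ge \frac{Y(a,b)}{s_{\theta}(a,b)}
 \qquad \text{for}\ [a',b'] \subset [a,b] \subset [0,\ell].
\end{equation}
In particular, every partition $0=a_0<a_1<\dots<a_j=\ell$ satisfies
\begin{equation}\label{eq:sub}
Y(0,\ell) \le \sum_{i=1}^j Y(a_{i-1},a_i).
\end{equation}
\end{proposition}

\begin{proof}
Put $\chi:=\theta'/\theta$.
For $N<1$, we have $\chi'=-K/p+p\chi^2/(1-N)$ and $1+p/(1-N)=1/\beta$, so that
\[ \chi'+\chi^2+2\varphi'\chi+\beta(\varphi')^2+\frac{K}{p}
 =\frac{(\chi+\beta\varphi')^2}{\beta} \ge 0. \]
For $(K,N)=(0,1)$ the left hand side vanishes.
Subtracting it from \eqref{eq:Ricc}, we obtain
\[ (\xi-\chi)'+(\xi-\chi)^2+2(\chi+\varphi')(\xi-\chi) \le 0. \]
As $\xi-\chi=\partial_t \log Y(a,t)$, this reads
$\partial_t(\theta^2 e^{2\varphi} \partial_t Y(a,t)) \le 0$.
Thus $Y(a,t)$ is a concave function of $s_{\theta}(a,t)$ vanishing at $0$,
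and $Y(a,t)/s_{\theta}(a,t)$ is nonincreasing in $t$.
Since $h_{K,N}$ is even, the same argument applies to the reversed segment,
and shows that the ratio is nondecreasing in $a$.
This is \eqref{eq:incl}.
Then \eqref{eq:sub} follows from the additivity of $s_{\theta}$.
\end{proof}

The lengths $s_{\theta}$ depend on $\psi$ in an uncontrolled way, but they do not appear in \eqref{eq:sub}.

\section{Bishop--Gromov inequality}\label{sc:BG}

Define the mean measure of balls by
\[ V(r):=\int_M \omega\big( B(x,r) \big) \,d\omega(x)=(\omega \otimes \omega)(\{ d<r \}) \in (0,\infty]. \]

\begin{theorem}\label{th:BG}
Assume $\Ric_N \ge K$, where $N<1$ or $(K,N)=(0,1)$.
\begin{enumerate}[{\rm (i)}]
\item If $K \le 0$, then for all $j \in \N$ and $r>0$ with $jr<D_{K,N}$,
\[ V(jr) \le j^n h_{K,N}(jr/2)^2 \,V(r). \]
In particular, $V(jr) \le j^n V(r)$ holds for $K=0$.
\item If $K>0$ and $\omega(M)=1$, then for all $R>0$,
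\[ (\omega \otimes \omega)(\{ d \ge R \}) \le 2^n h_{K,N}(R/2). \]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:polar}, the distribution of $d$ under $\omega \otimes \omega$ has the density
\[ a(\ell):=\int_{\{ \cut>\ell \}} \Theta_v(0,\ell) \,d\lambda(v). \]
Divide a segment $(v,\ell)$ into $j$ equal parts, with two-point Jacobians $\Theta_1,\dots,\Theta_j$.
Each part is a segment of length $\ell/j$, so the invariance of $\lambda$ gives
$\int_{\{ \cut>\ell \}} \Theta_i \,d\lambda \le a(\ell/j)$.
We use \eqref{eq:sub} with $t_0=\ell/2$ and write $h=h_{K,N}$.

(i) As $\theta \ge 1$, the convexity of the $p$-th power yields
$\Theta_v(0,\ell) \le h(\ell/2)^2 j^{p-1} \sum_i \Theta_i$.
Hence $a(\ell) \le j^p h(\ell/2)^2 a(\ell/j)$, and we integrate over $\ell \in (0,jr)$.

(ii) Take $j=2$.
Since $\theta(\ell/2)=1$, we have $\Theta_v(0,\ell) \le h(\ell/2) 2^{p-1}(\Theta_1+\Theta_2)$.
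Hence $a(\ell) \le 2^p h(\ell/2) a(\ell/2)$, and we integrate over $\ell \ge R$.
\end{proof}

For $K=0$, flat tori give equality in (i) at small radii.
Part (ii) replaces the Bonnet--Myers theorem.
Combining (i) with a theorem of Breuillard, Green and Tao, as they did in the unweighted case,
we can extend the almost nilpotency of fundamental groups (cf.\ \cite{KW}) to all $N<1$.

\begin{corollary}\label{cr:pi1}
For $N<1$, there is $\ve=\ve(n,N)>0$ such that $\pi_1(M)$ is virtually nilpotent
whenever $M$ is closed and $\Ric_N \ge -\ve/(\diam M)^2$.
\end{corollary}

\begin{proof}
By \cite[Corollary~11.2]{BGT}, for each $L \ge 1$ there is $L' \in \N$ such that a group generated by
a finite symmetric set $S \ni 1$ is virtually nilpotent as soon as it has a finite subset
$E \supset S^{L'}$ with $\# (E^2) \le L \# E$.
We take $L=2 \cdot 3^n$ and $R=\max\{ 9,3L' \}$.

Normalize $\diam M=\omega(M)=1$, fix a point $o$ in the universal cover, and put
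$\Gamma_r:=\{ \tau \in \pi_1(M) \,|\, d(o,\tau o) \le r \}$.
The set $S=\Gamma_3$ generates $\pi_1(M)$.
Let $\widetilde V(r):=\int_M \tilde\omega(B(\tilde x,r)) \,d\omega(x)$, where tildes denote lifts.
Replacing $\cut(v)$ by the cut time of a lift of $v$, we see that
Theorem~\ref{th:BG}(i) holds for $\widetilde V$.
A fundamental domain contained in $\overline B(o,1)$ shows
$\#\Gamma_r \le \widetilde V(r+3)$ and $\widetilde V(r) \le \#\Gamma_{r+2}$.
If $\ve$ is so small that $h_{-\ve,N}(3R/2)^2 \le 2$, then
\[ \#\Gamma_{2R} \le \widetilde V\big( 3(R-2) \big) \le L\widetilde V(R-2) \le L \#\Gamma_R. \]
Thus $E=\Gamma_R$ has the required properties.
\end{proof}

\section{Measures of small balls}\label{sc:ball}

Theorem~\ref{th:BG} says that some small balls are heavy.
Precompactness needs this for balls around most points.
The examples in Subsection~\ref{ssc:ex} show that the latter is false for $N \in (0,1]$.

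\begin{theorem}\label{th:ball}
Given $N \le 0$, $K \le 0$, $0<r<D<D_{K,N}$ and $\delta \in (0,1)$,
there is $c=c(n,K,N,r,D,\delta)>0$ with the following property.
For every $(M,g,\omega) \in \cM(n,K,N)$ and all $x$ outside a set of measure at most $\delta$, we have
\begin{equation}\label{eq:ball}
\omega\big( B(x,\rho) \big) \ge c\rho^n \big\{ \omega\big( B(x,D) \setminus \overline B(x,r) \big) -\delta \big\}
 \qquad \text{for all}\ \rho \in (0,D].
\end{equation}
\end{theorem}

Throughout the section, $c$ and $C$ are positive constants which may change from line to line.
They depend only on $n,K,N,r,D$ and the parameters indicated.
For $v \in SM$ and $0<t<L(v):=\min\{ \cut(v),D \}$, put
\[ f(t):=\Theta_v(0,t), \qquad \xi(t):=\frac{f'(t)}{pf(t)}, \qquad I(v):=\int_0^{L(v)} f \,dt. \]
The function $I$ is positive and continuous, and $\int_{SM} I \,d\lambda \le 1$ by \eqref{eq:polar}.
We apply Proposition~\ref{pr:sub} with $t_0=D/2$, so that $1 \le \theta \le C$ and
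$|\theta'/\theta| \le C$ on $[0,D]$.
Then \eqref{eq:incl} implies
\begin{equation}\label{eq:ratio}
\frac{\Theta_v(a,b)}{\Theta_v(0,\ell)} \ge c \bigg( \frac{s(a,b)}{s(0,\ell)} \bigg)^p
 \qquad \text{for}\ 0 \le a<b \le \ell<L(v).
\end{equation}
Our task is to bound the right hand side from below for most segments.
The first lemma is the only place where $N \le 0$ is needed rather than $N<1$.

\begin{lemma}\label{lm:slope}
Let $\eta,\ve>0$.
If $\ell \in (\ve,L(v))$ and $f(\ell) \ge \eta I(v)$, then $\xi \ge -C(\eta,\ve)$ on $(0,\ell-\ve]$.
\end{lemma}

\begin{proof}
Put $\alpha:=1-N \ge 1$, $\kappa:=\sqrt{-K/\alpha}$ and $H:=f^{-1/\alpha}$.
Minimizing \eqref{eq:Ricc} in $\varphi'$ gives $\xi' \le p\xi^2/\alpha-K/p$, that is,
$H''+\kappa^2 H \ge 0$.
Let $S(t):=\sin(\kappa t)/\kappa$, with $S(t):=t$ if $\kappa=0$.
As $\kappa D<\pi$, we have $c_0 t \le S(t) \le t$ on $[0,D]$ for some $c_0>0$.

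Fix $t \in (0,\ell-\ve]$ and set $z:=H'(t)/H(t)=-p\xi(t)/\alpha$.
We may assume $z \ge 2/(c_0\ve)$.
Variation of constants shows
\[ H(\ell) \ge H(t)\{ S'(\ell-t)+zS(\ell-t) \} \ge H(t)(c_0 \ve z-1) \ge \frac{c_0 \ve z}{2}H(t). \]
By the maximum principle on $[t,\ell]$, we then have for $\tau \in [0,\ve]$
\[ H(t+\tau) \le \frac{S(\ell-t-\tau)H(t)+S(\tau)H(\ell)}{S(\ell-t)}
 \le \frac{C}{\ve}\bigg( \frac{1}{z}+\tau \bigg) H(\ell). \]
Therefore
\[ I(v) \ge \int_0^{\ve} H(t+\tau)^{-\alpha} \,d\tau
 \ge c\ve^{\alpha} \eta I(v) \int_0^{\ve} \bigg( \frac{1}{z}+\tau \bigg)^{-\alpha} d\tau. \]
Since $\alpha \ge 1$, the last integral tends to infinity with $z$.
Hence $z \le C(\eta,\ve)$.
\end{proof}

\begin{lemma}\label{lm:end}
If $T<L(v)$ and $\xi \ge -\Lambda$ on $(0,T]$, then
\[ s(T-\tau,T) \ge c(\Lambda) \,\tau\, s(0,T) \qquad \text{for all}\ \tau \in (0,T]. \]
\end{lemma}

\begin{proof}
Put $\zeta(t):=e^{2\varphi(t)}s(0,t)$, so that $\zeta(0)=0$ and
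\[ \frac{d}{dt}\log s(0,t)=\frac{1}{\zeta}, \qquad (\log\zeta)'=2\varphi'+\frac{1}{\zeta}. \]
As $Y(0,t)/s_{\theta}(0,t)$ is nonincreasing, we have
\[ \xi \le \frac{\theta'}{\theta}+\frac{1}{\theta^2 e^{2\varphi}s_{\theta}(0,t)}
 \le C\bigg( 1+\frac{1}{\zeta} \bigg). \]
Suppose $\zeta(t_2)>1$ for some $t_2 \le T$, and let $t_1<t_2$ be the last time at which $\zeta=1$.
On $[t_1,t_2]$ we have $|\xi| \le C(\Lambda)$, and hence
$\xi'+\beta(\varphi')^2/2 \le C(\Lambda)$ by \eqref{eq:Ricc} and $\beta>0$.
Integration gives $\int_{t_1}^{t_2} (\varphi')^2 \,dt \le C(\Lambda)$, and then
\[ \log\zeta(t_2) \le \int_{t_1}^{t_2} (2|\varphi'|+1) \,dt \le C(\Lambda). \]
Thus $\zeta \le C(\Lambda)$ on $(0,T]$.
This implies $s(0,T-\tau) \le e^{-\tau/C(\Lambda)}s(0,T)$, and the assertion follows as $\tau \le D$.
\end{proof}

Lemma~\ref{lm:slope} stops short of the endpoint $\ell$.
To reach it, we shall use the two lemmas twice, once in each direction.

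\begin{proof}[Proof of Theorem~$\ref{th:ball}$]
Put $\eta:=\delta^2/(4D)$ and $\cD':=\{ (v,\ell) \in \cD \,|\, r<\ell<D \}$.
Call $(v,\ell) \in \cD'$ {\it typical} if $f(\ell)>\eta I(v)$.
By \eqref{eq:polar}, the other segments in $\cD'$ have $(\omega \otimes \omega)$-measure at most $\eta D$.
Let $\cT$ be the open set of typical segments whose reversals are also typical.
Since the reversal preserves $\omega \otimes \omega$, we have
\begin{equation}\label{eq:T}
(\omega \otimes \omega)(\cD' \setminus \cT) \le \frac{\delta^2}{2}.
\end{equation}

\begin{claim}\label{cl:spread}
We have $f(\ell) \le C_1 I(v)$ for all $(v,\ell) \in \cT$, where $C_1=C_1(\eta)$.
\end{claim}

\noindent{\it Proof.}
For a typical segment, Lemma~\ref{lm:slope} with $\ve=r/4$ gives $\xi \ge -C(\eta)$ on $(0,3\ell/4]$.
Lemma~\ref{lm:end} with $T=3\ell/4$ and $\tau=\ell/4$ then yields
$s(\ell/2,3\ell/4) \ge c(\eta)s(0,\ell/2)$, and hence $s(\ell/2,\ell) \ge c(\eta)s(0,\ell)$.
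Applying this to the reversal of $(v,\ell) \in \cT$, we obtain $s(0,\ell/2) \ge c(\eta)s(0,\ell)$.
Now \eqref{eq:ratio} shows $f \ge c(\eta)f(\ell)$ on $[\ell/2,\ell]$,
so that $I(v) \ge c(\eta)f(\ell)r/2$.
\hfill $\diamondsuit$
\medskip

Put $\ve:=\delta^2/(2C_1)$ and consider the open set
\[ \cG:=\{ (v,\ell) \in \cT \,|\, (v,\ell') \in \cT \text{ for some } \ell'>\ell+\ve \}. \]
For each $v$, the numbers $\ell$ with $(v,\ell) \in \cT \setminus \cG$ lie in an interval of length $\ve$.
By Claim~\ref{cl:spread}, the measure of $\cT \setminus \cG$ is at most $C_1\ve$.
Together with \eqref{eq:T}, this gives $(\omega \otimes \omega)(\cD' \setminus \cG) \le \delta^2$.

For $(v,\ell) \in \cG$, we apply Lemma~\ref{lm:slope} at $\ell'$ and find
$\xi \ge -C(\delta)$ on the whole of $(0,\ell]$.
Lemma~\ref{lm:end} and \eqref{eq:ratio} then imply
$\Theta_v(\ell-\tau,\ell) \ge c(\delta)\tau^p \Theta_v(0,\ell)$.
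Equivalently, every segment $(v,\ell)$ in the set $\cG^*$ of reversals of segments in $\cG$ satisfies
\begin{equation}\label{eq:MCP}
\Theta_v(0,\tau) \ge c(\delta)\tau^p \,\Theta_v(0,\ell) \qquad \text{for all}\ \tau \in (0,\ell].
\end{equation}
Regard $\cG^*$ as a subset of $M \times M$ and put $\cG^*_x:=\{ y \,|\, (x,y) \in \cG^* \}$.
In polar coordinates at $x$, the substitution $\tau=\rho\ell/D$ and \eqref{eq:MCP} give
\begin{align*}
\omega\big( B(x,\rho) \big)
&\ge e^{\psi(x)} \frac{\rho}{D} \int_{S_xM} \int_{\{ \ell \,|\, (v,\ell) \in \cG^* \}}
 \Theta_v\bigg( 0,\frac{\rho\ell}{D} \bigg) \,d\ell \,dv \\
&\ge c(\delta) \frac{\rho}{D} \bigg( \frac{\rho r}{D} \bigg)^p \omega(\cG^*_x).
\end{align*}
Finally, by Markov's inequality,
$\omega(\cG^*_x) \ge \omega(B(x,D) \setminus \overline B(x,r))-\delta$
holds for all $x$ outside a set of measure at most $\delta$.
\end{proof}

\section{Precompactness}\label{sc:cpt}

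We can now determine the range of $N$ in which Gromov's theorem holds.

\begin{theorem}\label{th:main}
Let $n \ge 2$, $K>0$ and $N \in (-\infty,\infty]$.
Then $\cM(n,K,N)$ is precompact in the box topology if and only if $N \le 0$ or $N \ge n$.
\end{theorem}

\subsection{The case $N \le 0$ or $N \ge n$}

The ``if'' part is contained in the following statement, which allows any $K$.

\begin{theorem}\label{th:cpt}
Let $K \in \R$, $N \in (-\infty,0] \cup [n,\infty]$ and $\cF \subset \cM(n,K,N)$.
If $K \le 0$, assume in addition that
\begin{equation}\label{eq:tight}
\inf_{0<D<D_{K,N}} \ \sup_{(M,g,\omega) \in \cF} (\omega \otimes \omega)(\{ d \ge D \})=0.
\end{equation}
Then $\cF$ is precompact in the box topology.
Moreover, every $(X,d,\mu)$ in its closure satisfies
\begin{equation}\label{eq:dens}
\liminf_{\rho \to 0} \frac{\mu(B(x,\rho))}{\rho^n}>0 \qquad \text{for $\mu$-a.e.}\ x,
\end{equation}
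and $\mu$ is carried by a set of $\sigma$-finite $n$-dimensional Hausdorff measure.
\end{theorem}

\begin{proof}
For $K>0$, \eqref{eq:tight} follows from \eqref{eq:mono} and Theorem~\ref{th:BG}(ii) with $N=0$.
Hence we may assume $K \le 0$ and \eqref{eq:tight}.

Fix $\ve \in (0,1/2)$ and $r \in (0,D_{K,N})$, and choose $D \in (r,D_{K,N})$ such that
$(\omega \otimes \omega)(\{ d \ge D \}) \le \ve/8$ on $\cF$.
Then $\omega(B(x,D)) \ge 3/4$ outside a set of measure at most $\ve/2$.
We apply Theorem~\ref{th:ball} with $\delta=\ve/2$.
If $N \ge n$, we first use \eqref{eq:mono} to replace $N$ by some $N'<0$ with $D<D_{K,N'}$.
We obtain $c>0$, independent of the member of $\cF$, such that all $x$ outside a set of measure
at most $\ve$ satisfy
\begin{equation}\label{eq:alt}
\omega\big( \overline B(x,r) \big) \ge \frac14 \qquad \text{or} \qquad
\omega\big( \overline B(x,\rho) \big) \ge c\rho^n \ \text{ for all}\ \rho \in (0,r].
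\end{equation}
Taking $r<\ve$, we deduce the precompactness from Proposition~\ref{pr:GPW}.

Next, let $(M_i,g_i,\omega_i) \in \cF$ converge to $(X,d,\mu)$, and embed these spaces
in a common one so that $\omega_i \to \mu$ weakly.
Let $E_i \subset M_i$ be the set where \eqref{eq:alt} holds, and put
$E:=\bigcap_j \overline{\bigcup_{i \ge j}E_i}$.
The weak convergence gives $\mu(E) \ge 1-\ve$.
Each $x \in E$ is the limit of a subsequence $x_i \in E_i$, and
$\mu(\overline B(x,\rho)) \ge \limsup_i \omega_i(\overline B(x_i,\rho))$ along it.
Hence \eqref{eq:alt} holds for $\mu$ on $E$.
Letting $\ve \to 0$, and then $r \to 0$ along a sequence, we see that $\mu$-a.e.\ point
is an atom or has positive lower $n$-density.
This proves \eqref{eq:dens}.

Finally, if $\mu(B(x,\rho)) \ge \rho^n/j$ for all $\rho \le 1/j$ and all $x$ in a set $X_j$,
then a $2\rho$-separated subset of $X_j$ has at most $j\rho^{-n}$ points.
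Thus $X_j$ has finite $n$-dimensional Hausdorff measure, and countably many such sets carry $\mu$.
\end{proof}

\begin{remark}
Condition \eqref{eq:tight} holds if the diameters are bounded by a constant less than $D_{K,N}$.
Unless $K<0$ and $N \le 0$, we have $D_{K,N}=\infty$, and \eqref{eq:tight} is also necessary
for precompactness.
For $K<0$ and $N \le 0$, the same restriction on the diameter appears in the isoperimetric
inequalities of \cite{Mi}.
We do not know whether it can be relaxed here.
\end{remark}

\subsection{The case $0<N<n$}\label{ssc:ex}

We prove the ``only if'' part of Theorem~\ref{th:main}.
By \eqref{eq:mono}, it suffices to treat $N \in (0,1)$.
Put $\alpha:=1-N$.
By scaling the metric, we may also assume $K=\alpha/2$.
Set
\[ a:=\frac{\alpha N}{16p}, \qquad X(r):=\bigg( 1+\frac{\sinh^2 r}{\tau^2} \bigg)^{1/2},
 \qquad 0<\tau^2 \le \frac{\alpha}{4p}. \]
With $W:=X^a \sinh r$ and $U:=X^{1+a}$, consider on $\R^n$
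\[ g_{\tau}:=dr^2+W(r)^2 g_{\Sph^p}, \qquad \omega_{\tau}:=c_{\tau} U^{-(p+\alpha)} \vol_{g_{\tau}}. \]
The metric is complete, and both $g_{\tau}$ and $U$ are smooth at the origin.
As $n-N=p+\alpha$, we have $\Ric_N=\Ric+(p+\alpha)U^{-1}\Hess U$.

\begin{claim}\label{cl:ex}
The space $(\R^n,g_{\tau},\omega_{\tau})$ satisfies $\Ric_N \ge \alpha/2$.
\end{claim}

\noindent{\it Proof.}
For $r>0$, put $T:=\coth r$, $z:=1-X^{-2} \in (0,1)$ and
\[ Q:=zT^2=\frac{\cosh^2 r}{\tau^2+\sinh^2 r}. \]
Then $Q \ge 1$ and $1-z \le \tau^2 Q$.
From $X'/X=zT$, $z'=2z(1-z)T$ and $T'=1-T^2$, we calculate
\begin{align*}
\frac{W'}{W} &=(1+az)T, & \frac{W''}{W} &=1+az+aQ\{ 3(1-z)+(1+a)z \}, \\
\frac{U'}{U} &=(1+a)zT, & \frac{U''}{U} &=(1+a)\{ Q(1-z+az)+z \}.
\end{align*}
The radial eigenvalue of $\Ric_N$ is
\begin{align*}
&-p\frac{W''}{W}+(p+\alpha)\frac{U''}{U} \\
&\quad =(1-z)\big[ Q\{ (p+\alpha)(1+a)-3pa \}-p \big] +z\alpha(1+a)(1+aQ)
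 \ge \alpha-3pa \ge \frac{\alpha}{2}.
\end{align*}
For the spherical directions, observe that $W''/W \le (1+4a)Q$, $U'W'/(UW) \ge Q$ and
\[ \frac{1-(W')^2}{W^2} \ge (1-z)(T^2-1)-(1+az)^2T^2 \ge -(1+3a+\tau^2)Q, \]
where we used $W^{-2}=(1-z)^a(T^2-1)$.
Hence the corresponding eigenvalue is
\[ -\frac{W''}{W}+(p-1)\frac{1-(W')^2}{W^2}+(p+\alpha)\frac{U'W'}{UW}
 \ge (\alpha-4pa-p\tau^2)Q \ge \frac{\alpha}{2}. \]
\hfill $\diamondsuit$
\medskip

The distribution of $r$ under $\omega_{\tau}$ has a density proportional to
\[ z^{p/2}(\tau^2+\sinh^2 r)^{-\alpha(1+a)/2}, \]
which increases to $(\sinh r)^{-\alpha(1+a)}$ as $\tau \downarrow 0$.
The limit is integrable on $(0,\infty)$, because $0<\alpha(1+a) \le 1-N^2<1$.
Thus we can choose $c_{\tau}$ so that $\omega_{\tau}$ is a probability measure, and there is
$\ve \in (0,1/2)$ with $\omega_{\tau}(\{ r \ge 2\ve \}) \ge 1/2$ for all small $\tau$.

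If $r(x) \ge 2\ve$, then the ball $B(x,\ve)$ lies in $\{ r \ge \ve \}$, and its projection to $\Sph^p$
lies in a cap of radius $\ve/W(\ve)$.
This radius tends to $0$ as $\tau \to 0$.
By the rotational symmetry, $\omega_{\tau}(B(x,\ve)) \to 0$ uniformly on $\{ r \ge 2\ve \}$.
Proposition~\ref{pr:GPW} now shows that the family is not precompact,
and Theorem~\ref{th:main} is proved.
\qed

\section{Bishop inequality}\label{sc:Bishop}

In this section we use $\Ric_1$.
By \eqref{eq:mono}, a lower bound of $\Ric_N$ with $N \le 1$ or $N \ge n$ implies the same bound of $\Ric_1$.
Put $q:=(n+1)/(n-1)$.
The measure $e^{-q\psi}\vol_g$ is the one used in \cite{WY}.

\begin{theorem}\label{th:Bishop}
\begin{enumerate}[{\rm (i)}]
\item If $\Ric_1>0$, then
\[ \bigg( \int_M e^{-q\psi} \,d\!\vol_g \bigg)^2
 \le \vol(\Sph^n) \int_M \det\bigg( \frac{\Ric_1}{n-1} \bigg)^{-1/2} e^{-2q\psi} \,d\!\vol_g. \]
\item If $\Ric_1 \ge n-1$ and $e^{-2q\psi}$ is integrable, then
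\[ \bigg( \int_M e^{-q\psi} \,d\!\vol_g \bigg)^2 \le \vol(\Sph^n) \int_M e^{-2q\psi} \,d\!\vol_g. \]
Equality holds if and only if $(M,g)$ is the unit sphere and $\psi$ is constant.
\end{enumerate}
\end{theorem}

Part (ii) says that the uniform distribution on $\Sph^n$ has the largest R\'enyi entropy of order $2$
among the normalized measures $e^{-q\psi}\vol_g$.

We need a pointwise form of the shuffling principle for Jacobi fields in \cite{BF}.
For $\kappa>0$, let $\sn_{\kappa}(t):=\sin(\sqrt{\kappa}t)/\sqrt{\kappa}$ on $[0,\pi/\sqrt{\kappa}]$,
and $\sn_{\kappa}(t):=0$ for larger $t$.
For $0 \le t \le \sigma$ and $k>0$, define
\[ \Xi_{\sigma}(t,k):=p\int_{\{ k<\kappa<\pi^2/\sigma^2 \}}
 \sn_{\kappa}(\sigma)^{p-1} \sn_{\kappa}(t) \sn_{\kappa}(\sigma-t) \,d\kappa. \]

\begin{lemma}\label{lm:shuffle}
Let $k:[0,\sigma] \to (0,\infty)$ be continuous, and suppose that the solution to
$z''+kz=0$, $z(0)=0$, $z'(0)=1$ is positive on $(0,\sigma]$.
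Then
\[ z(\sigma)^p \le \int_0^{\sigma} \Xi_{\sigma}\big( t,k(t) \big) \,dt, \]
and the inequality is strict unless $k$ is constant.
For every constant $k>0$, the right hand side equals $\sn_k(\sigma)^p$.
\end{lemma}

\begin{proof}
Let $z_{\kappa}(a,\cdot)$ solve the equation with the coefficient $\max\{ k,\kappa \}$
and the initial data $0,1$ at $a$.
By Sturm's theorems, there is $\kappa_* \in (\min k,\pi^2/\sigma^2]$ such that
$z_{\kappa_*}(0,\sigma)=0$ and
\[ 0<z_{\kappa}(a,b) \le \sn_{\kappa}(b-a) \qquad
 \text{for}\ 0 \le a<b \le \sigma,\ 0<\kappa<\kappa_*. \]
The function $\kappa \mapsto z_{\kappa}(0,\sigma)$ is locally Lipschitz, and variation of constants gives
\[ -\frac{d}{d\kappa} z_{\kappa}(0,\sigma)^p
 =p z_{\kappa}(0,\sigma)^{p-1} \int_{\{ k<\kappa \}} z_{\kappa}(0,t) z_{\kappa}(t,\sigma) \,dt \]
for a.e.\ $\kappa$.
We bound each factor by the corresponding $\sn_{\kappa}$ and integrate over $\kappa \in (0,\kappa_*)$.
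This yields the inequality.
If $k$ is not constant and $\kappa$ is slightly larger than $\min k$, then
$\{ k<\kappa \}$ has positive measure and $\max\{ k,\kappa \} \not\equiv \kappa$.
Hence $z_{\kappa}(0,t)z_{\kappa}(t,\sigma)<\sn_{\kappa}(t)\sn_{\kappa}(\sigma-t)$ on $(0,\sigma)$,
and the inequality is strict.
The last assertion follows by integrating the same formula for constant coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:Bishop}$]
(i) We parametrize each geodesic $\gamma_v$ by $\sigma=s(0,\ell)$, and write
$\Phi_{\sigma}(v):=\dot\gamma_v(\ell)$.
Then $\Phi$ is the local flow of the geodesic vector field multiplied by $e^{2\psi/p}$.
It therefore preserves $\lambda_1:=e^{-2\psi/p}\lambda$ wherever it is defined.
As $q=1+2/p$, formula \eqref{eq:polar} becomes
\begin{equation}\label{eq:B1}
\bigg( \int_M e^{-q\psi} \,d\!\vol_g \bigg)^2
 =\int_0^{\infty} \int_{\cD_{\sigma}} Z^p \,d\lambda_1 \,d\sigma,
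\end{equation}
where $Z=Z(0,\ell)$ and $\cD_{\sigma}$ is the set of $v$ for which $\sigma=s(0,\ell)$ with some $\ell<\cut(v)$.

Put $k(v):=e^{4\psi/p}\Ric_1(v)/p$ on $SM$.
In the parameter $\sigma$, inequality \eqref{eq:Ricc} with $N=1$ reads
\[ \frac{d^2Z}{d\sigma^2}+k(\Phi_{\sigma}v)Z \le 0, \qquad
 Z|_{\sigma=0}=0, \qquad \frac{dZ}{d\sigma}\bigg|_{\sigma=0}=1. \]
By Sturm's comparison, the solution to the corresponding equation is at least $Z>0$ along a segment.
Hence Lemma~\ref{lm:shuffle} and the invariance of $\lambda_1$ give
\begin{align*}
\int_{\cD_{\sigma}} Z^p \,d\lambda_1
&\le \int_0^{\sigma} \int_{\cD_{\sigma}} \Xi_{\sigma}\big( t,k(\Phi_t v) \big) \,d\lambda_1(v) \,dt \\
&\le \int_0^{\sigma} \int_{SM} \Xi_{\sigma}\big( t,k(v) \big) \,d\lambda_1(v) \,dt
 =\int_{SM} \sn_{k(v)}(\sigma)^p \,d\lambda_1(v).
\end{align*}
Integrating in $\sigma$, we see that \eqref{eq:B1} is at most
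\[ \int_0^{\pi} \sin^p t \,dt \cdot
 \int_M e^{-2q\psi} \int_{S_xM} \bigg( \frac{\Ric_1(v)}{p} \bigg)^{-n/2} dv \,d\!\vol_g(x). \]
The inner integral is $\vol(\Sph^p)\det(\Ric_1/p)^{-1/2}$, by the formula for the volume of an ellipsoid.
Since $\vol(\Sph^p)\int_0^{\pi}\sin^p t \,dt=\vol(\Sph^n)$, we obtain (i).

(ii) The inequality follows from (i).
If equality holds, then $\Ric_1=(n-1)g$, and hence $k=e^{4\psi/p}$.
If $\psi$ were not constant, then Lemma~\ref{lm:shuffle} would be strict on a nonempty open set of segments.
Thus $\psi$ is constant, $\Ric=(n-1)g$ and $\vol_g(M)=\vol(\Sph^n)$.
The rigidity in Bishop's theorem (see \cite{Ch}) shows that $M$ is the unit sphere.
The converse is clear.
\end{proof}

\begin{example}[Convex bodies]
On the unit sphere, put $u=e^{\psi/p}$.
Then $\Ric_1=p(g+u^{-1}\Hess u)$, which is positive exactly when $u$ is the support function
of a smooth, positively curved convex body in $\R^{n+1}$.
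In this case Theorem~\ref{th:Bishop}(i) is the affine isoperimetric inequality of
Werner and Ye~\cite{WeY} with exponent $-(n+1)/3$, applied to the polar body.
For $u(x)=|Lx|$ with an invertible matrix $L$, we have $\det(\Ric_1/p)=(\det L)^2 u^{-2n-2}$,
and both sides equal $\vol(\Sph^n)^2/(\det L)^2$.
Hence equality in (i) is attained by nonconstant weights as well.
\end{example}

\section{Finsler case}\label{sc:Fins}

Let $(M,F)$ be a complete, connected, reversible Finsler manifold of dimension $n \ge 2$,
and let $\omega$ be a positive $C^{\infty}$-measure on it.
We refer to \cite{Sh} and \cite{Oh3} for the standard facts below.
Each unit vector $v$ determines an inner product $g_v$ on its tangent space, and we define
$\psi:SM \to \R$ by $\omega=e^{-\psi(v)}\vol_{g_v}$ at the foot of $v$.
With $\psi_v(t):=\psi(\dot\gamma_v(t))$, the weighted Ricci curvature is
\[ \Ric_N(v):=\Ric(v)+\psi_v''(0)+\frac{\psi_v'(0)^2}{n-N} \]
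(\cite{Oh1}, \cite{Oh3}).

\begin{theorem}\label{th:Fins}
Theorems~$\ref{th:BG}$, $\ref{th:ball}$, $\ref{th:main}$, $\ref{th:cpt}$ and Corollary~$\ref{cr:pi1}$
hold for reversible weighted Finsler manifolds, with the same constants.
\end{theorem}

\begin{proof}
Along $\gamma_v$, take a parallel $g_{\dot\gamma_v}$-orthonormal frame of the
$g_{\dot\gamma_v}$-orthogonal complement of $\dot\gamma_v$.
The Jacobi equation is again $A''+RA=0$, where $R$ is symmetric with trace $\Ric(\dot\gamma_v)$.
Define $\Theta_v$ and $\varphi$ with $\psi_v$ in place of $\psi \circ \gamma_v$.
Then $\Theta$ is invariant under reversal, and \eqref{eq:Ricc} holds by the same calculation.

The Liouville measure on $SM$ is the product of $\vol_{g_v}$ on the base and the volume
induced by $g_v$ on the unit sphere $S_xM$, and it is invariant under the geodesic flow.
By the Gauss lemma, the map $(v,\ell) \mapsto \gamma_v(\ell)$ on $S_xM \times (0,\infty)$ has the Jacobian
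$\det A(0,\ell)$ with respect to $g_v$ and $g_{\dot\gamma_v(\ell)}$.
The cut time is continuous and cut loci have measure zero, so that \eqref{eq:polar} holds.
The proofs of the positive results in Sections~\ref{sc:sub}--\ref{sc:cpt} use no other
Riemannian input, and the examples in Subsection~\ref{ssc:ex} are in particular Finsler manifolds.
\end{proof}

The proof of Theorem~\ref{th:Bishop} uses that $\psi$ is a function on $M$,
and we do not claim it for Finsler manifolds.

\end{document}
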